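\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[hidelinks]{hyperref}
\def\bE{\mathbb{E}}
\def\bP{\mathbb{P}}
\def\cA{\mathcal{A}}
\def\cE{\mathcal{E}}
\def\cI{\mathcal{I}}
\def\Tadj{T_{\mathrm{adj}}}
\def\Tfar{T_{\mathrm{far}}}
\DeclareMathOperator{\KL}{KL}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}
\title{Noisy Sorting up to a Linear Term}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the number of comparisons needed to sort $n$ elements when every answer is flipped independently with a fixed probability $p\in(0,\frac12)$. Gu and Xu (STOC 2023) found the leading term for error probability $o(1)$. We determine the optimal expected number of comparisons up to an additive $O(n)$, for every error probability $\delta\in(0,1)$. It is
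$$(1-\delta)\left(\frac{n\log_2 n}{C}+\frac{n-1}{D}\log_2\frac{n}{\min\{\delta,\,1/\log_2 n\}}\right)\pm O(n),$$
where $C=1+p\log_2p+(1-p)\log_2(1-p)$, $D=(1-2p)\log_2\frac{1-p}{p}$, and the hidden constant depends only on $p$.

The same formula holds for every binary-input noise channel with bounded likelihood ratio, with $C$ its capacity and $D$ the larger divergence between its two output distributions. We deduce the leading term for arbitrary binary-input channels, which confirms a formula conjectured by Gu and Xu. We also extend their lower bound to noise levels $p$ that tend to $\frac12$ at any rate.
\end{abstract}

\section{Introduction}

With reliable comparisons, the cost of sorting $n$ elements is $n\log n\pm O(n)$: the counting bound and binary insertion differ only in the linear term.\footnote{Logarithms are to base $2$.} This paper proves a result of the same precision for unreliable comparisons.

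In the Noisy Sorting problem, each comparison returns the wrong answer independently with probability $p\in(0,\frac12)$, and a pair may be compared repeatedly. Feige, Raghavan, Peleg and Upfal \cite{FRPU} showed that $O(n\log (n/\delta))$ comparisons suffice for error probability $\delta$. Wang, Ghaddar, Zhu and Wang \cite{WGZW} bounded the leading constant from both sides. Gu and Xu \cite{GX} then determined it: for error probability $o(1)$, the number of comparisons is
\begin{equation}\label{eq:GX}
(1\pm o(1))\left(\frac1C+\frac1D\right)n\log n,
\end{equation}
with $C$ and $D$ as in the abstract. Their upper and lower bound analyses each lose a term of order at least $n\log\log n$. They asked how the answer depends on $\delta$, whether it extends to other symmetric channels, and what happens when $p$ varies with $n$. For general $\delta<0.49$, Zhu, Wang, Ghaddar, Jiao and Wang \cite{ZWGJW} showed that the expected cost is $\Theta\big(\frac{n\log n}{C}+\frac{n\log(n/\delta)}{D}\big)$. To our knowledge, these are the best previous bounds.

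We work with a general noise model. A \emph{channel} $W$ is a pair of distinct probability distributions $W_0,W_1$ on a common space. A query on an ordered pair $(a,b)$ returns an independent sample from $W_1$ if $a<b$, and from $W_0$ otherwise. Let $C$ be the capacity of $W$, and let
$$D=\max\{\KL(W_0\|W_1),\ \KL(W_1\|W_0)\},$$
with $1/D=0$ if $D=\infty$. We call $W$ \emph{bounded} if $\Lambda^{-1}\le dW_1/dW_0\le\Lambda$ for some constant $\Lambda$. Flipping answers with probability $p$ gives a bounded channel, with the values of $C$ and $D$ in \eqref{eq:GX}. Define
$$M(n,\delta)=(1-\delta)\left(\frac{n\log n}{C}+\frac{n-1}{D}\log\frac{n}{\min\{\delta,\,1/\log n\}}\right).$$

\begin{thm}[Upper Bound]\label{thm:upper}
Fix a bounded channel $W$. For all sufficiently large $n$ and all $\delta\in(0,1)$, there is a deterministic sorting algorithm that, on every input, has error probability at most $\delta$ and makes at most $M(n,\delta)+O(n)$ queries in expectation.

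For $\delta\ge1/n$, there is also one with error probability at most $\delta$ that never makes more than $(\frac1C+\frac1D)n\log n+O(n/\delta)$ queries. The hidden constants depend only on $W$.
\end{thm}

\begin{thm}[Lower Bound]\label{thm:lower}
Let $W$ be any channel, $n\ge 2$ and $\delta\in(0,1)$. A randomized algorithm that sorts a uniformly random permutation with error probability at most $\delta$ makes at least $M(n,\delta)-O(n)$ queries in expectation. The hidden constant depends only on a lower bound for $C$.
\end{thm}

For $\delta\le1/\log n$, the two theorems give
$$\frac{n\log n}{C}+\frac{n-1}{D}\log\frac n\delta\pm O(n),$$
however small $\delta$ is. For constant $\delta$, they reveal a second-order term $(1-\delta)\,n\log\log n/D$. Letting $\delta\to0$ slowly in the second part of Theorem~\ref{thm:upper} recovers the worst-case bound of \cite{GX}, with an error term arbitrarily close to $O(n)$.

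\paragraph{Other Noise Regimes.}
For unbounded channels, we obtain the leading term.

\begin{coro}[Arbitrary Channels]\label{cor:general}
For every fixed channel, $(1\pm o(1))(\frac1C+\frac1D)n\log n$ queries in expectation are necessary and sufficient for a randomized algorithm to sort with error probability $o(1)$.
\end{coro}

In a binary memoryless symmetric channel, a flip probability $p$ is drawn afresh for each query and reported with the answer. Here $C=\bE[1+p\log p+(1-p)\log(1-p)]$ and $D=\bE[(1-2p)\log\frac{1-p}p]$, so Corollary~\ref{cor:general} is the formula conjectured in \cite[Section 6]{GX}. The same section notes that a new method is needed for the lower bound when $C=n^{-\Omega(1)}$. The next theorem covers that range.

\begin{thm}[Varying $p$]\label{thm:varying}
Suppose answers are flipped with probability $p\in(0,\frac12)$, which may depend arbitrarily on $n\ge4$. Sorting with error probability at most $\delta$ requires at least $M(n,\delta)-O(n\log\log n/C)$ queries in expectation, where the hidden constant is absolute.
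\end{thm}

\paragraph{Other Related Works.}
The constants $C$ and $D$ also govern variable-length coding with feedback, by work of Burnashev \cite{Bur}. Searching by querying a quantile of the posterior goes back to Horstein \cite{Hor} and Burnashev and Zigangirov \cite{BZ}; see also \cite{SF,BH,GP,DLU}. Noisy queries to Boolean functions are studied in \cite{FRPU,GLX}. Even without noise, we know of no determination of the linear term. The average number of comparisons lies between about $n\log n-1.4427n$ and $n\log n-1.4106n$ \cite{IT}.

\subsection{Technical Overview}

We follow the accounting of Gu and Xu \cite{GX}. An algorithm has to learn $\log n!$ bits at rate $C$, and it has to verify the $n-1$ adjacent pairs at rate $D$. Our task is to show that the best combination of these two jobs costs their sum, up to $O(1)$ queries per element.

The algorithm of \cite{GX} sends each element to a bucket between two sorted pivots, and then sorts the buckets. Confirming a bucket to the required accuracy already costs about $\log\log n$ queries. We never confirm a bucket separately. Each element runs one search down a tree of pivots, and commits to a node only after it has searched \emph{one level below} that node. The deeper queries are fully informative, and they confirm the node as a side effect. The resulting list is nearly sorted at every scale. We repair it while raising the confidence gradually, so that little verification is spent on pairs that turn out not to be adjacent.

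For the lower bound, we must show that queries on adjacent pairs supply only $O(n)$ bits. It suffices to tell a decoder, who watches the algorithm, which queries these are. Naming $n$ pairs among $nm$ costs about $n\log m$ bits, which is $n\log\log n$ for $m\approx\log n$. We reduce $m$ almost for free. Cut the true order into short cells. Before an element meets its neighbor, it is almost always compared with many members of its own cell. An efficient algorithm rarely compares it with many members of any other cell. So a hash of the cell, revealed for a sparse random set of elements, lets the decoder infer the hashes of the others in time. This replaces $m$ by $O(\log^3m)$ at a cost of $O(n/\log m)$ bits. We iterate until $m$ is constant.

\section{Preliminaries}

\subsection{Basic Notions}

The input elements are distinct. Two elements are \emph{adjacent} if their ranks differ by one. We write $x_+=\max\{x,0\}$. The letter $c$ denotes a positive constant that may decrease from line to line.

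We use standard facts from information theory; see \cite{PW}. There is an $\alpha\in(0,1)$ such that $Q=\alpha W_1+(1-\alpha)W_0$ satisfies
\begin{equation}\label{eq:caid}
\KL(W_0\|Q)=\KL(W_1\|Q)=C.
\end{equation}
By convexity, $C\le D$. For random variables $X,Y$ and any subprobability measure $\bar Q$, we have $I(X;Y)\le\bE\log\frac{dP_{Y|X}}{d\bar Q}$.

\subsection{Known and Folklore Algorithms}

Let $W$ be bounded. The procedure $\textsc{Compare}(a,b,L)$ is Wald's sequential test \cite{Wald}, with its state kept between calls. It stores the log-likelihood ratio of the two possible orders of $a$ and $b$. It queries the pair until this ratio has absolute value at least $L$, and reports the favored order. We call $L$ the \emph{level}. Each query is oriented so that, if the currently favored order is correct, the answer comes from a $W_i$ with $\KL(W_i\|W_{1-i})=D$.

The \emph{walk} of a pair is the sequence $Z_0=0,Z_1,\dots$ of these ratios, signed to favor the true order and continued forever. Different pairs have independent walks.

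\begin{lemma}\label{lem:compare}
Let $L\ge1$.
\begin{enumerate}
\item A walk ever goes down to $-L$ or below with probability at most $2^{-L}$.
\item The first time $\tau$ with $Z_\tau\ge L$ has $\bE\tau\le L/D+O(1)$. For $n-1$ independent walks, $\bE\big(\sum_i\tau_i-(n-1)L/D\big)_+=O(n+\sqrt{nL})$.
\item If no earlier call on the pair had a higher level, a call at level $L$ makes $O(L)$ queries in expectation, conditioned on the past.
\end{enumerate}
\end{lemma}
\begin{proof}
Part 1 holds because $2^{-Z_t}$ is a martingale. The increments of $Z$ are bounded by $\log\Lambda$. Their conditional mean is at least a positive constant, which gives Part 3, and it equals $D$ when $Z_t>0$.

Since $\bE2^{-Z_t/2}=(\int\sqrt{dW_0\,dW_1})^t$ decays geometrically, the number $V$ of times with $Z_t\le0$ has $\bE V=O(1)$. We have $L+\log\Lambda\ge Z_\tau\ge D(\tau-V)+\xi$, where $\xi$ is the stopped martingale part of $Z$. As $\bE\xi=0$ and $\bE\xi^2=O(\bE\tau)$, Part 2 follows.
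\end{proof}

The procedure \textsc{Clean} sorts a nearly sorted list, in the manner of Cook and Kim \cite{CK}. It \emph{scans} the list, keeping a stack. Each new element is pushed if the stack is empty or if it is reported to be larger than the top. Otherwise, both it and the top are set aside. After the scan, the elements set aside are inserted into the stack by binary search. If all answers are correct, the result is sorted.

The \emph{disorder} of a list is the least number of elements whose removal leaves it sorted.

\begin{lemma}\label{lem:clean}
Cut a list of all $n$ elements, of disorder $R$, into windows of length at most $w\ge2$, and apply \textsc{Clean} to each window. If the scans receive $B$ wrong answers, then $O((R+B)\log w)$ comparisons are made between non-adjacent elements.
\end{lemma}
\begin{proof}
The pairs set aside are disjoint, and each is an inversion or received a wrong answer. So there are at most $R+B$ of them, and inserting them takes $O((R+B)\log w)$ comparisons. A scan compares consecutive entries of the list, except right after a pair is set aside. At most $3R$ consecutive pairs are non-adjacent. Indeed, each of the $R$ removed elements belongs to at most two consecutive pairs, and lies in the true order between at most one consecutive pair of remaining elements.
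\end{proof}

\section{Noisy Sorting Algorithm}

In this section $W$ is a fixed bounded channel and $n$ is large. The main step is to sort approximately at the information-theoretic cost. The \emph{$w$-windows} of a list are its consecutive blocks of length $w$, the last of which may be shorter.

\begin{prop}\label{prop:rough}
There is a randomized algorithm \textsc{RoughSort} that outputs a list of the elements and has the following properties on every input.
\begin{enumerate}
\item Its number of queries $T_1$ satisfies $\bE(T_1-n\log n/C)_+=O(n)$.
\item For every $w\ge1$, there is a random set $G_w$ of elements with $\bE[n-|G_w|]=O(nw^{-c})$, such that members of $G_w$ in different $w$-windows appear in the correct order.
\end{enumerate}
\end{prop}

\subsection{Searching in a Tree}

Let $r_*$ be a sufficiently large constant. Put $r_k=\lceil n^{2^{-k}}\rceil$, and let $\ell$ be the last index with $r_\ell\ge r_*$. Then $r_{k-1}\le r_k^2=O(r_{k-1})$ and $\sum_{k\le\ell}1/\log r_k=O(1)$. Consider the ordered tree of depth $\ell$ in which every node of depth $k-1$ has $r_k$ children. It has $N_k=r_1\cdots r_k=\Theta(n/r_k)$ nodes of depth $k$.

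A target is hidden at a leaf. A \emph{boundary of depth $k$} separates two consecutive nodes of depth $k$. Querying it returns a sample from $W_1$ if the target is on its left, and from $W_0$ otherwise.

The search has rounds $k=2,\dots,\ell$, given in Algorithm~\ref{alg:round}. At the start of round $k$, it is \emph{committed} to a node $u$ of depth $k-2$ and holds a probability vector $\pi$ on the children of $u$. Initially, $u$ is the root and $\pi$ is uniform. We write $F(z)$ for the mass of $\pi$ to the left of a boundary $z$, and set
$$\epsilon_k=1/\log^3r_k,\qquad t_k=\lceil\log^2r_k\rceil.$$

\begin{algorithm}[h]
\caption{$\textsc{Round}(k)$}\label{alg:round}
\begin{algorithmic}[1]
\State Split the mass of each child of $u$ equally among its $r_k$ children.
\While{fewer than $t_k$ queries have been made and all grandchildren of $u$ have mass $<\epsilon_k$}
\State Query the leftmost boundary $z$ of depth $k$ with $|F(z)-\alpha|\le\epsilon_k$.
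\State Update $\pi$ by Bayes' rule.
\EndWhile
\State Commit to a child $v$ of $u$ of largest mass, and condition $\pi$ on $v$.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:round}
\begin{enumerate}
\item Fix a target below $u$. Each query of round $k$ changes the logarithm of the mass of the target's depth-$k$ node by a bounded amount, whose conditional mean is at least $C-O(\epsilon_k)$.
\item For a uniformly random target, the first wrong commitment occurs in round $k$ with probability $O(r_k^{-c})$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $r,\epsilon,t$ for $r_k,\epsilon_k,t_k$. If the answer comes from $W_i$, the change in Part 1 is $\log(dW_i/dQ')$, where $Q'=F(z)W_1+(1-F(z))W_0$. Since $dQ'/dQ=1+O(\epsilon)$, Part 1 follows from \eqref{eq:caid}.

For Part 2, condition on the earlier commitments being correct. Then $\pi$ is the true posterior throughout the round. The node $u$ has at most $r^3$ grandchildren, so the target's has initial mass at least $r^{-4}$, except with probability $1/r$. By Part 1 and Azuma's inequality, the round makes all $t$ queries with probability $O(1/r)$.

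For a boundary $z$, let $\Psi(z)=\sqrt{F(z)(1-F(z))}$. We claim that each query multiplies $\Psi(z)$ in expectation by at most a constant $\rho<1$. Suppose $0<F(z)<1$, as otherwise $\Psi(z)$ stays zero. By Bayes' rule, the factor is $\int\sqrt{dP^-dP^+}$, where $P^-$ and $P^+$ are the laws of the answer given that the target is left and right of $z$. Both are mixtures of $W_1$ and $W_0$. If the queried boundary is at or to the right of $z$, their weights on $W_1$ are $1$ and at most $\alpha+\epsilon$. Otherwise, the weights are at least $\alpha-\epsilon$ and $0$. In both cases the total variation distance between $P^-$ and $P^+$ is at least a constant, which proves the claim.

Let $j=\lfloor\log r/(2\log\Lambda)\rfloor$. Call a child of $u$ \emph{old} if a boundary strictly inside it was queried, and the round made at least $j$ queries from that one on. Suppose the $i$-th query falls strictly inside a child. This child is determined before the answer arrives. For each of its two end boundaries $z$, the process $\rho^{-h}\Psi(z)$, where $h$ counts the queries from the $i$-th on, is a supermartingale until the round stops. Summing over $i\le t$, the final values satisfy
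$$\bE\sum_{v\text{ old}}\big(\Psi(z_v^-)+\Psi(z_v^+)\big)\le2t\rho^j,$$
where $z_v^\pm$ are the ends of $v$.

Now suppose the round ends with a grandchild of mass at least $\epsilon\ge r^{-1/2}$, and let $v$ be its parent. After $h$ queries strictly inside $v$, each child of $v$ has mass at most $\Lambda^h/r$. Hence $v$ is old. Since $\pi(v)\ge\epsilon$, we have $F(z_v^-)\le\sqrt{F(z_v^-)}\le\Psi(z_v^-)/\sqrt\epsilon$, and likewise $1-F(z_v^+)\le\Psi(z_v^+)/\sqrt\epsilon$. The posterior probability of a wrong commitment is at most $1-\pi(v)=F(z_v^-)+1-F(z_v^+)$. The total error probability is therefore at most $O(1/r)+2t\rho^j/\sqrt\epsilon=O(r^{-c})$.
\end{proof}

\subsection{Building the Tree}

Every input element will be the target of its own search. Each boundary is realized by an input element, its \emph{fence}, and querying the boundary means comparing the target with the fence. The two ends of the tree have fences $\pm\infty$. We choose fences by oversampling, as is common in sample sort \cite{FM}. Put
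$$q_k=\lceil r_k^{1/4}\rceil,\qquad n_k=\lceil n/\sqrt{r_k}\,\rceil.$$

\begin{algorithm}[h]
\caption{\textsc{RoughSort}}\label{alg:rough}
\begin{algorithmic}[1]
\State Choose disjoint random sets of sizes $n_1,\dots,n_\ell$. The $k$-th set holds the \emph{samples of type $k$}.
\State Commit every element to the root.
\For{$k=1,\dots,\ell$}
\For{each sample of type $k$, committed to a node $u$}
\State Binary search the fences of $u$ to locate it in a depth-$(k-1)$ node, or outside $u$.\label{line:locate}
\EndFor
\For{each node $v$ of depth $k-1$}
\State Choose $r_kq_k-1$ of the type-$k$ samples located in $v$ at random, and merge sort them.\label{line:sort}
\State Use every $q_k$-th of them as the fences between the children of $v$.
\EndFor
\State If $k\ge2$, run $\textsc{Round}(k)$ for every element except the samples of types $1,\dots,k+1$.
\EndFor
\State List all elements depth-first, placing each at the last node it was committed to.
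\end{algorithmic}
\end{algorithm}

In Algorithm~\ref{alg:rough}, the comparisons in Lines~\ref{line:locate} and~\ref{line:sort} use \textsc{Compare} at level $10\log r_k$, with a new walk for each call. If $v$ has too few samples, its new fences are dummies, and comparisons with them are answered arbitrarily without a query. A sample of type $k$ is last committed to a node of depth $(k-3)_+$. In the output, the elements ever committed to a given node form a contiguous segment.

\paragraph{The ideal run.}
For the analysis, draw $n$ independent uniform points of $[0,1]$, and assign them to the elements as values in increasing order. The \emph{ideal run} differs from the real run in two ways. First, \textsc{Compare} never errs. Second, a node with too few samples uses $r_kq_k-1$ phantom elements instead, whose values are independent and uniform between the node's fences. Both runs use the same random choices and the same noise.

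In the ideal run, each node $v$ corresponds to an interval $J_v$. Its fences and commitments depend on the names of the elements only through the random choices. We may therefore treat the values as independent and uniform, given the types.

Before Line~\ref{line:sort}, a sample of type $k$ is compared only with fences of depth less than $k$. Given the past, the samples located in $v$ are thus independent and uniform in $J_v$. It follows that the relative lengths of the children of $v$ have the Dirichlet distribution with all parameters $q_k$, independently of the earlier levels. We record three consequences.

\begin{itemize}
\item[(I1)] An element that is not a sample of type at most $k$ is independent of the intervals of depth at most $k$. As $\bE|J_v|=1/N_k$, it lies in a uniformly random node of depth $k$. So Lemma~\ref{lem:round} applies to its rounds up to $k$.
\item[(I2)] For $v$ of depth $j$, let $n_v$ count the elements in $J_v$ other than samples of type at most $j$. We have $\bE\sum_v|J_v|^2=\prod_{i\le j}\frac{q_i+1}{r_iq_i+1}=O(1/N_j)$, and hence $\bE\sum_vn_v^2=O(nr_j)$.
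\item[(I3)] For $v$ of depth $k-1$, we have $\bP[|J_v|<1/(2N_{k-1})]=O(r_k^{-3})$. Indeed, $N_{k-1}|J_v|$ is a product of factors $r_i\cdot\mathrm{Beta}(q_i,(r_i-1)q_i)$ with $i<k$. By the Chernoff bound for uniform order statistics, the $i$-th factor is below $1-q_i^{-1/4}$ with probability $e^{-\Omega(\sqrt{q_i})}$. Also $\prod_i(1-q_i^{-1/4})\ge\frac12$.
\end{itemize}

Call a node $u$ \emph{faulty} if one of two things happens in the ideal run. Either a child of $u$ has too few samples, or a call to \textsc{Compare} on behalf of samples last committed to $u$ would have erred. (The root always has enough samples.)

\begin{lemma}\label{lem:faulty}
The expected number of faulty nodes of depth $j$ is $O(nr_j^{-1-c})$.
\end{lemma}
\begin{proof}
Samples of type $k$ cause $O(n_k\log r_k)$ calls, each wrong with probability at most $r_k^{-10}$. The samples last committed at depth $j$ have type $k=j+3$, or $k\le3$ if $j=0$. Since $r_j\le r_k^8$, wrong calls account for $O(nr_j^{-5/4})$ faulty nodes.

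For shortages, let $u$ have depth $j$ and put $k=j+2$. Let $\gamma_u$ be the probability that a search for a target below $u$ is committed to the parent of $u$ after round $j$. For $j\le1$, put $\gamma_u=1$. This does not depend on the position of the target within $u$, because rounds up to $j$ query only boundaries of depth at most $j$. By Lemma~\ref{lem:round} and Markov's inequality, only an $O(r_j^{-c})$ fraction of the nodes $u$ have $\gamma_u<\frac12$.

Suppose $\gamma_u\ge\frac12$, and condition on the intervals of depth $k-1$. The number of samples located in a child $v$ of $u$ is binomial with parameters $n_k$ and $\gamma_u|J_v|$. By (I3), except with probability $O(1/r_k)$, all the at most $r_k^2$ children have mean $\Omega(n_k/N_{k-1})=\Omega(r_k^{3/2})$. This is at least $2r_kq_k$. By the Chernoff bound, $u$ then has a shortage with probability $O(1/r_k)$. Finally, there are $N_j=O(n/r_j)$ nodes of depth $j$.
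\end{proof}

Let $j\le\ell-1$. Call an element \emph{safe at depth $j$} if
\begin{itemize}
\item it is not a sample of type at most $j+2$;
\item the ideal run commits it to the depth-$j$ node $u$ whose interval contains it; and
\item neither $u$ nor any ancestor of $u$ is faulty.
\end{itemize}

\begin{lemma}\label{lem:safe}
The expected number of elements that are not safe at depth $j$ is $O(nr_j^{-c})$. A safe element is committed to the same depth-$j$ node in both runs. If it takes part in round $j+2$, that round is the same in both runs.
\end{lemma}
\begin{proof}
The first condition fails for $O(n/\sqrt{r_{j+2}})$ elements. By (I1), the second fails for $O(nr_{j+1}^{-c})$ further elements in expectation. By Cauchy--Schwarz, (I2) and Lemma~\ref{lem:faulty},
$$\bE\sum_{u\text{ faulty of depth }i}n_u\le\sqrt{O(nr_i^{-1-c})\cdot O(nr_i)}=O(nr_i^{-c/2}).$$
Summing over $i\le j$ gives the count.

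Now let $u$ have depth $j$, and suppose that $u$ and its ancestors are not faulty. We claim that both runs commit the same elements to $u$ with the same vectors $\pi$, and have the same fences in $u$ down to depth $j+2$. This holds for the root. If it holds for $u$, then round $j+2$ within $u$ is the same in both runs. The samples of type $j+3$ committed to $u$ are also located and sorted identically. So the claim holds for each child of $u$ that is not faulty. The lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rough}]
Building the fences takes $\sum_kO(n_k\log^2r_k)=O(n)$ queries in expectation. In round $k$, elements that are not safe at depth $k-2$ make $O(nr_{k-2}^{-c}t_k)$ queries in expectation. This also sums to $O(n)$.

By Lemma~\ref{lem:safe}, the remaining queries number at most $T'$, the number of search queries made in the ideal run by correctly committed elements. For such an element, consider the logarithm of the mass of the node containing it. This starts at $-\log r_1$ and drops by $\log r_k$ at the start of round $k$. It does not decrease at a correct commitment, and it is never positive. So its increments due to queries sum to at most $\log N_\ell\le\log n+O(1)$. By Part 1 of Lemma~\ref{lem:round},
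$$CT'\le n\log n+O(n)+n\sum_kO(\epsilon_kt_k)+|\xi|,$$
where $\xi$ is the final value of a martingale with bounded increments and $O(n\log^2n)$ steps. Since $\epsilon_kt_k=O(1/\log r_k)$ and $\bE|\xi|=O(\sqrt n\log n)$, Part 1 follows.

Part 2 is trivial for $w\ge n$. For $w<n$, take the least $j\le\ell-1$ with $r_j\le\sqrt w$. If there is none, then $w=O(1)$ and we take $G_w=\emptyset$. Otherwise $r_j\ge w^{1/4}$. Let $G_w$ consist of the elements that are safe at depth $j$ and whose depth-$j$ node has its whole segment in one window. Members of $G_w$ in different windows belong to different nodes, so they are correctly ordered. At most $n/w$ segments are cut by the windows. By Cauchy--Schwarz and (I2), these contain $O(\sqrt{(n/w)\,nr_j})=O(nw^{-1/4})$ safe elements in expectation. Lemma~\ref{lem:safe} bounds the rest.
\end{proof}

\subsection{From a Rough Order to the Exact Order}

Let $M_0(n,\delta)=\frac{n\log n}{C}+\frac{n-1}{D}\log\frac n\delta$.

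\begin{prop}\label{prop:exact}
For every $\delta\in(0,1)$, there is a randomized sorting algorithm with error probability at most $\delta$ whose number of queries $T$ satisfies $\bE T\le M_0(n,\delta)+O(n)$. If $\delta\ge2^{-n}$, then also $\bE(T-M_0(n,\delta))_+=O(n)$.
\end{prop}
\begin{proof}
Put $L=\log(Kn/\delta)$, for a constant $K\ge1$ chosen below. Run \textsc{RoughSort}, and then start a new walk for every pair. These walks are kept throughout the following stages.
\begin{itemize}
\item For each $\lambda=4,8,16,\dots$ with $\lambda<L$, apply \textsc{Clean} to every $2^{\lambda/4}$-window of the current list, using \textsc{Compare} at level $\lambda$.
\item Finally, apply \textsc{Clean} to the whole list, using \textsc{Compare} at level $\lambda=L$.
\end{itemize}

Consider a stage other than the last, and let $w=2^{\lambda/4}$. The windows of successive stages are nested. So the set of elements in each $w$-window is fixed by \textsc{RoughSort}, independently of the walks. By Lemma~\ref{lem:compare}, a given window receives a wrong answer with probability at most $w^22^{-\lambda}=w^{-2}$. The expected number of wrong answers in the scans is at most $nw2^{-\lambda}$. After the stage, the members of $G_w$ in windows without a wrong answer form a sorted sublist. Hence the expected disorder is $O(n2^{-c\lambda})$.

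The level at most doubles from one stage to the next. Thus every stage, including the last, starts with expected disorder $O(n2^{-c\lambda})$. By Lemma~\ref{lem:clean}, each stage but the last makes $O(\lambda n2^{-c\lambda})$ calls on non-adjacent pairs in expectation. The last makes $O(Ln2^{-cL}+\bE B\cdot\log n)$, where $B$ counts the wrong answers in its scan.

Let $U$ be the number of distinct pairs called in all stages, and let $B'$ count those whose walks ever go down to $-L$ or below. Whether a pair is ever called does not depend on its own walk, so $\bE B'\le2^{-L}\bE U$. Also $B\le B'$, since a scan calls each pair at most once. Therefore
$$\bE U\le O(n)+O(2^{-L}\log n)\,\bE U.$$
As $2^{-L}\le1/n$, we get $\bE U\le K_0n$, with $K_0$ independent of $L$. Take $K=\max\{K_0,1\}$. The output is sorted when $B'=0$, so the error probability is at most $K_0n2^{-L}\le\delta$.

A call at level $\lambda$ costs $O(\lambda)$ queries in conditional expectation. So non-adjacent pairs receive $\sum_\lambda O(\lambda^2n2^{-c\lambda})=O(n)$ queries in expectation. An adjacent pair is queried at most until its walk first reaches $L$. Part 2 of Lemma~\ref{lem:compare} and Proposition~\ref{prop:rough} now give both bounds.
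\end{proof}

\subsection{Removing the Randomness}

We finish with two known devices. Giving up with a fixed probability appears in \cite{BH,GX}, and extracting random bits from the noise is used in \cite{GX}.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
If $\delta\le1/\log n$, then $M_0(n,\delta)=M(n,\delta)+O(n)$, and we use Proposition~\ref{prop:exact}. Otherwise, output an arbitrary order with probability $\delta-1/\log n$, and else run Proposition~\ref{prop:exact} with error probability $1/\log n$. The expected cost is at most
$$(1-\delta+1/\log n)\big(M_0(n,1/\log n)+O(n)\big)=M(n,\delta)+O(n).$$

The algorithm makes $O(n)$ random choices: the coin above, the types, and the subsets in Line~\ref{line:sort}. Their total entropy is $O(n)$. A choice of entropy $H$ can be generated from at most $H+2$ fair bits in expectation \cite{KY}. To get a fair bit, fix a set $A$ with $0<W_0(A)<1$, so that also $0<W_1(A)<1$. Repeat one fixed query in pairs until exactly one of the two answers lies in $A$, and report which. This makes the algorithm deterministic, at an extra cost of $O(n)$ queries in expectation.

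For the second statement, derandomize Proposition~\ref{prop:exact} with error probability $\delta/2$, and abort after $M_0(n,\delta/2)+K'n/\delta$ queries. By Markov's inequality, a large constant $K'$ makes the probability of aborting at most $\delta/2$.
\end{proof}

\section{Noisy Sorting Lower Bound}

In this section $W$ is arbitrary, and constants depend only on a lower bound for $C$. Fix an algorithm whose number of queries $T$ has finite expectation. Let $X$ be the uniformly random ranking and $Y$ the sequence of answers. Let $\omega$ consist of the algorithm's coins and all auxiliary coins introduced below, and put $\cI=I(X;Y\mid\omega)$. The auxiliary coins are independent of the run, so they do not affect $\cI$.

Write $T=\Tadj+\Tfar$, where $\Tadj$ counts the queries on adjacent pairs. The main step is to show that these queries supply only $O(n)$ bits.

\begin{prop}\label{prop:info}
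$C\,\bE\Tfar\ge\cI-O(n)$.
\end{prop}

Until the proof of Proposition~\ref{prop:info} is complete, we assume that $n$ is large and that
\begin{equation}\label{eq:efficient}
C\,\bE\Tfar\le\cI,
\end{equation}
since otherwise there is nothing to prove.

\subsection{Compressing the Answers}

A set $\cE$ of steps of the algorithm is \emph{causal} if membership of step $t$ is determined by $X$, $\omega$ and the answers before step $t$.

A \emph{decoder} knows $\omega$ and watches the run, but does not know $X$. It is given \emph{advice}: a string $\Gamma$ from a prefix-free set, which may depend on $X$, $\omega$ and all of $Y$. The decoder \emph{recognizes} $\cE$ if it can tell, before each answer, whether the current step is in $\cE$. It \emph{predicts} $\cE$ if it can also tell the true result of each comparison in $\cE$. The \emph{cost} of the decoder is $\bE|\Gamma|$.

\begin{lemma}\label{lem:compress}
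If a causal set $\cE$ can be predicted at cost $\kappa$, then $\cI\le C(\bE T-\bE|\cE|)+\kappa$.
\end{lemma}
\begin{proof}
Condition on $\omega$. For an advice string $\gamma$, generate answers from $W_i$ when the decoder predicts result $i$, and from $Q$ at all other steps. Let $Q_\gamma$ be the resulting law of $Y$. By Kraft's inequality, $\bar Q=\sum_\gamma2^{-|\gamma|}Q_\gamma$ is a subprobability measure. Writing $i_t$ for the true result at step $t$, we get
$$\cI\le\bE\log\frac{dP_{Y|X}}{d\bar Q}\le\kappa+\bE\sum_{t\le T,\ t\notin\cE}\log\frac{dW_{i_t}}{dQ}(Y_t).$$
Since $\cE$ is causal, each term has conditional mean $C$ by \eqref{eq:caid}. Wald's identity finishes the proof.
\end{proof}

We often use the advice to \emph{flag} $k$ items in a list of $N$ items that the decoder enumerates. By writing the gaps between flagged items in a self-delimiting binary code, this takes
\begin{equation}\label{eq:flag}
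O(1+k\log m+N/m^2)
\end{equation}
bits, for any $m\ge2$.

A step is \emph{fresh} if its pair has not been compared before. For $m\ge2$, put
$$\sigma(m)=\lceil\log^3m\rceil,\qquad s(m)=4^{\sigma(m)}.$$
Cut the true order into \emph{cells} of $s(m)$ consecutive elements; the last cell may be shorter. Two elements of the same cell are \emph{cellmates}.

\begin{defn}[Sieve]
An \emph{$m$-sieve} is a causal set $S$ of fresh steps with $\bE|S|\le nm$ that contains every fresh step on an adjacent pair or on a pair of cellmates. Its \emph{cost} is the cost of a given decoder that recognizes it.
\end{defn}

\begin{lemma}\label{lem:waste}
Suppose there is an $m$-sieve of cost at most $n$.
\begin{enumerate}
\item $C\,\bE\Tfar\ge\cI-O(n\log m)$.
\item If a causal set $\cE$ of fresh steps can be predicted at cost $\kappa$, then $\bE|\cE|=O(\kappa+n\log m)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\cA$ be the set of all steps on adjacent pairs. Flag the at most $n-1$ fresh ones within the sieve, and give their true results. By \eqref{eq:flag}, this predicts $\cA$ at cost $O(n\log m)$. Part 1 is Lemma~\ref{lem:compress} applied to $\cA$.

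For Part 2, apply Lemma~\ref{lem:compress} to $\cA\cup\cE$, which has at least $\Tadj+|\cE|-n$ steps. This gives $\cI\le C(\bE\Tfar-\bE|\cE|+n)+\kappa+O(n\log m)$. Now use \eqref{eq:efficient}.
\end{proof}

\subsection{Shrinking a Sieve}

Fix an $m$-sieve $S$ of cost at most $n$, where $m_0\le m\le 1+\log n/C$ and $m_0$ is a sufficiently large constant. Write $\sigma=\sigma(m)$ and $s=s(m)$. Note that $s\le\sqrt n$.

Using new auxiliary coins, give each cell an independent uniform \emph{label} in $\{1,\dots,\lceil m^8\rceil\}$. The label of an element is that of its cell. The decoder learns an element's label only from the advice.

Let $N(a)$ be the list of the first $\lceil m^2\rceil$ elements compared with $a$ at steps of $S$, or of all such elements if there are fewer. Say that $a$ has a \emph{collision} if two different cells meeting $\{a\}\cup N(a)$ have the same label. The labels are independent of $X$, $Y$ and $S$, so this has probability $O(m^{-4})$.

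We first show that an algorithm satisfying \eqref{eq:efficient} cannot concentrate its queries on few cells.

\begin{lemma}\label{lem:few}
\begin{enumerate}
\item The expected number of fresh steps on cellmates is $O(n\sigma)$.
\item The expected number of pairs $(a,J)$, where $J$ is a cell with $a\notin J$ and $|N(a)\cap J|\ge\sigma/8$, is $O(n\log m/\sigma)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For Part 1, the advice gives each element's label and its position within its cell. It also flags the steps of $S$ whose elements have equal labels but different cells, of which there are at most $nm^{-7}$ in expectation. This predicts the fresh steps on cellmates at cost $O(n\sigma)$. Apply Lemma~\ref{lem:waste}.

For Part 2, let $\nu_j$ be the expected number of pairs $(a,J)$ with $a\notin J$ and $|N(a)\cap J|\ge j$. Put $\Sigma_j=\sum_{i>j}\nu_i$. For $j\ge1$, let $\cE_j$ be the set of steps that, for some $a$ and some cell $J\not\ni a$, add a member of $J$ to $N(a)$ when $N(a)$ already holds at least $j$ of them. This set is causal, and $\bE|\cE_j|\ge\Sigma_j/2$.

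To predict $\cE_j$, the advice gives all labels. For each $a$ with a collision, it flags $a$ and spells out how $\{a\}\cup N(a)$ splits into cells, using $O(m^2\log m)$ bits. Whenever $|N(a)\cap J|$ reaches $j$, one more bit says on which side of $J$ the element $a$ lies. The total cost is $O(n\log m+\nu_j)$. By Lemma~\ref{lem:waste}, there is a constant $K$ with
$$\Sigma_j\le K(\nu_j+n\log m).$$
Substituting $\nu_j=\Sigma_{j-1}-\Sigma_j$ gives
$$\Sigma_j-Kn\log m\le\frac K{K+1}\big(\Sigma_{j-1}-Kn\log m\big).$$
Since $\Sigma_0\le2nm$, we get $\Sigma_j=O(n\log m)$ for $j=\lfloor\sigma/16\rfloor$. Finally, $\nu_{2j}\le\Sigma_j/j$.
\end{proof}

Next we show that an element meets many cellmates before it meets a close one.

\begin{lemma}\label{lem:close}
Let $d\ge1$. Conditioned on $a$ lying in a cell of full size, the probability that one of the first $\sigma$ distinct cellmates compared with $a$ is within rank distance $d$ of $a$ is at most $2d\cdot2^{-\sigma}$.
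\end{lemma}
\begin{proof}
For every step, draw in advance one answer from $W_0$ and one from $W_1$. Condition on these answers, on $\omega$, on the cell of $a$, and on the relative order of the other elements. The position of $a$ is then uniform among the $s$ positions of its cell. The run depends on this position only through the true results of comparisons between $a$ and its cellmates.

Hence the first $\sigma$ cellmates compared with $a$ are chosen by a fixed binary decision tree with fewer than $2^\sigma$ nodes. The element at any one node is within distance $d$ of $a$ for at most $2d$ positions. The probability is at most $2^\sigma\cdot2d/4^\sigma$.
\end{proof}

\begin{lemma}\label{lem:shrink}
For a constant $K_1$ independent of $m_0$, there is an $m'$-sieve with $m'=K_1\sigma$ whose cost exceeds that of $S$ by $O(n/\log m)$.
\end{lemma}
\begin{proof}
Choose $K_1\ge2$ so that the bound in Part 1 of Lemma~\ref{lem:few} is at most $(K_1\sigma-1)n$. Let $s'=s(m')$. Since $m$ is large, $s'\le2^{\sigma/2}$, and $s'$ divides $s$. Call two cellmates \emph{close} if their rank distance is at most $s'$.

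\paragraph{The new sieve.}
Put $k=\lceil12\log m\rceil$. Using new auxiliary coins, \emph{pin} each element independently with probability $2k/\sigma$. The decoder knows which elements are pinned. An element \emph{wakes up} at the earlier of two moments:
\begin{itemize}
\item right after its $k$-th fresh comparison with a pinned cellmate;
\item right before its first comparison with a close cellmate.
\end{itemize}
Let $S'$ consist of the fresh steps that compare two awake cellmates, or two adjacent elements of different cells. This set is causal and contained in $S$, and $\bE|S'|\le nm'$. It contains every fresh step on an adjacent pair or within a cell of size $s'$. So $S'$ is an $m'$-sieve.

\paragraph{The decoder.}
The decoder recognizes $S$, so it can maintain the lists $N(a)$. The advice gives the labels of the pinned elements, at cost $O(n\log^2m/\sigma)$. The decoder applies the following rule: the first time $k$ pinned members of $N(a)$ share a label, it declares that $a$ wakes up and has that label.

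Call $a$ \emph{exceptional} if this rule is wrong about whether or when $a$ wakes up, or about its label. We claim that an exceptional $a$ has at least one of the following properties. Each is listed with a bound on the expected number of such elements.
\begin{enumerate}
\item It is in more than $m^2$ steps of $S$: at most $2n/m$.
\item It has a collision: $O(nm^{-4})$.
\item Its cell is short, or one of its first $\sigma$ cellmate partners is close: at most $s+2n\cdot2^{-\sigma/2}$, by Lemma~\ref{lem:close}.
\item It has at least $\sigma$ cellmate partners, and fewer than $k$ of the first $\sigma$ are pinned: at most $ne^{-k/4}\le nm^{-3}$, by the Chernoff bound.
\item Some cell $J\not\ni a$ has $|N(a)\cap J|\ge\sigma/8$: $O(n\log m/\sigma)$, by Lemma~\ref{lem:few}.
\item Some cell $J\not\ni a$ has $|N(a)\cap J|<\sigma/8$, yet $k$ of these elements are pinned: at most $n\lceil m^2\rceil(e/4)^k=O(nm^{-3})$, by the Chernoff bound.
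\end{enumerate}
The bounds in 4 and 6 use that the pins are independent of $X$, $Y$ and $S$.

To prove the claim, suppose none of the six properties holds. By 3 and 4, the element $a$ can wake up only by meeting its $k$-th pinned cellmate. By 1 and 2, its own label reaches $k$ pinned members of $N(a)$ at exactly that moment. By 2, 5 and 6, no other label ever does. So the rule is correct for $a$.

There are thus $O(n\log m/\sigma)$ exceptional elements in expectation. The advice flags each of them and gives its label. It also flags the step of $S$, if any, right before or after which that element wakes up. The decoder now knows at all times which elements are awake, and their labels.

The decoder takes the steps of $S$ whose two elements are awake and have equal labels. This set differs from $S'$ only at steps between different cells where the labels agree or the elements are adjacent. There are at most $nm^{-7}+n/s$ such steps in expectation, and the advice flags the differences. By \eqref{eq:flag}, the total added cost is $O(n\log^2m/\sigma)=O(n/\log m)$.
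\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:info}]
By \eqref{eq:efficient} and $\cI\le n\log n$, the set of all fresh steps is an $m_1$-sieve with $m_1=1+\log n/C$. It is recognized without advice.

Apply Lemma~\ref{lem:shrink} repeatedly, as long as the parameter $m_i$ is at least $m_0$. For large $m_0$ we have $m_{i+1}\le\sqrt{m_i}$, so the added costs sum to $O(n/\log m_0)$. For large $m_0$ this is at most $n$, so the lemma does apply at every stage. We end with an $m$-sieve of cost at most $n$, where $2\le m<m_0$. Part 1 of Lemma~\ref{lem:waste} finishes the proof.
\end{proof}

\subsection{The Cost of Verification}

Gu and Xu bound $\Tadj$ by considering adjacent transpositions. We do the same, but keep separate track of the errors that are a single transposition. This is what produces the threshold $\delta=1/\log n$.

\begin{lemma}\label{lem:verify}
Suppose the algorithm has error probability at most $\delta$, and that $C\,\bE\Tfar\ge\cI-\Delta$ for some $\Delta\ge0$. Then $\bE T\ge M(n,\delta)-O((\Delta+n)/C)$, with an absolute hidden constant.
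\end{lemma}
\begin{proof}
Let $\hat X$ be the output, and let $q=\bP[\hat X=X]\ge1-\delta$. Let $\epsilon\le\delta$ be the probability that $\hat X$ differs from $X$ by one adjacent transposition. Distinguishing these two cases from the rest gives $H(X\mid\hat X)\le\log3+\epsilon\log n+(1-q-\epsilon)\log n!$. Hence
\begin{equation}\label{eq:fano}
\cI\ge(q+\epsilon)\,n\log n-O(n).
\end{equation}
If $D=\infty$, we are done, so suppose $D<\infty$.

For a ranking $x$, let $x^i$ be obtained by swapping ranks $i$ and $i+1$, and let $P_x$ be the law of $(\omega,Y)$ on input $x$. The rankings $x$ and $x^i$ disagree on only one pair. By the chain rule, $\KL(P_x\|P_{x^i})$ is at most $D$ times the expected number of queries on that pair under $P_x$.

Average over $x$ and $i$, and apply data processing to the event $\hat X=x$. Its average probability is $q$ under $P_x$ and $\epsilon/(n-1)$ under $P_{x^i}$. By convexity,
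\begin{equation}\label{eq:adj}
\frac{D\,\bE\Tadj}{n-1}\ge\KL\Big(\mathrm{Bern}(q)\,\Big\|\,\mathrm{Bern}\Big(\frac\epsilon{n-1}\Big)\Big)\ge q\log\frac n\epsilon-2.
\end{equation}

Let $\delta_*=\min\{\delta,1/\log n\}$. If $\epsilon>\delta_*$, then $\delta_*=1/\log n$. So in all cases $\log(n/\epsilon)\ge\log(n/\delta_*)-\epsilon\log n$. Combining \eqref{eq:fano} and \eqref{eq:adj}, and using $C\le D$, we get
$$\bE T\ge q\left(\frac{n\log n}C+\frac{n-1}D\log\frac n{\delta_*}\right)+\epsilon n\log n\left(\frac1C-\frac1D\right)-O\Big(\frac{\Delta+n}C\Big).$$
The first term is at least $M(n,\delta)$, and the second is nonnegative.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Apply Lemma~\ref{lem:verify} with $\Delta=O(n)$, as given by Proposition~\ref{prop:info}.
\end{proof}

\section{Other Noise Regimes}

\begin{proof}[Proof of Corollary~\ref{cor:general}]
The lower bound follows from Theorem~\ref{thm:lower}. For the upper bound, let the algorithm map each answer to its part in a finite partition, and then replace this by a uniformly random part with a small probability. This simulates a bounded channel.

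Divergence and mutual information are suprema over finite partitions, and are lower semicontinuous \cite{PW}. So the parameters $C',D'$ of the simulated channel can be chosen with $1/C'+1/D'$ arbitrarily close to $1/C+1/D$. Apply Theorem~\ref{thm:upper} with $\delta=1/\log n$, and let the approximation improve slowly with $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:varying}]
For $p\le\frac14$, the capacity is at least an absolute constant, and Theorem~\ref{thm:lower} applies. Let $p>\frac14$. Then $\log\frac1{4p(1-p)}=O(C)$, as both quantities are $\Theta((1-2p)^2)$.

Put $\eta=1/\log n$, and define a reference law $\bar Q$ for the answers as follows. Independently for each pair, with probability $1-\eta$ all its answers are fair coins. Otherwise the pair receives a uniformly random order, and its answers are noisy reports of that order.

For a pair $e$, let $T_e$ be its number of queries. Let $R_e$ and $R_e'$ be the likelihood ratios of its answers under the true and the reversed order, relative to fair coins. Then
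$$\cI\le\bE\log\frac{dP_{Y|X}}{d\bar Q}=\bE\sum_e\left[\log R_e-\log\Big(1-\eta+\eta\,\frac{R_e+R'_e}2\Big)\right].$$
An adjacent pair contributes at most $\log(2/\eta)$. For any other pair, concavity of the logarithm bounds the bracket by
$$\log R_e-\frac\eta2\log(R_eR_e')=\log R_e+\frac\eta2\,T_e\log\frac1{4p(1-p)}.$$
By Wald's identity, $\bE[\log R_e\mid X]=C\,\bE[T_e\mid X]$. Therefore
$$\cI\le(1+O(\eta))\,C\,\bE\Tfar+n\log(2/\eta).$$
Since $\cI\le n\log n$, this gives $C\,\bE\Tfar\ge\cI-O(n\log\log n)$. Now apply Lemma~\ref{lem:verify}.
\end{proof}

\section{Discussions}

We close with the questions that our results leave open.

\paragraph{The linear term.}
We do not determine the coefficient of $n$, and we do not know whether it converges.

\paragraph{Dependence on the channel.}
The constant in Theorem~\ref{thm:upper} depends on $W$. For unbounded channels our upper bound is tight only to first order, and for varying $p$ we prove only a lower bound. It would be interesting to have matching bounds with error $O(n/C)$, uniformly in $p$.

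\paragraph{Fixed budgets.}
Our tight formula concerns the expected number of queries. For algorithms that must always stop within a budget, the error term $O(n/\delta)$ in Theorem~\ref{thm:upper} is useful only when $\delta$ is not too small. The precise dependence on $\delta$ in that setting, which is raised in \cite{ZWGJW}, remains open.

\paragraph{Unknown or adversarial noise.}
The proof of Lemma~\ref{lem:round} uses that the search holds the true posterior. It therefore does not cover unknown $p$ \cite{WGZW}, or the semi-random adversary proposed in \cite{GX}.

\end{document}
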